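\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBW}{\mathbb{W}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\idx}[1]{\langle #1\rangle}

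\begin{document}

\title{A short proof of deterministic homogenization\\ under optimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chevyrev, Friz, Korepanov, Melbourne and Zhang proved that the slow variables of the system
\[
X_{k+1}=X_k+n^{-1}a_n(X_k,Y_k)+n^{-1/2}b_n(X_k,Y_k)\;,\quad Y_{k+1}=T_nY_k
\]
converge weakly to an It\^o diffusion, given an iterated weak invariance principle and moment bounds of order $2+\eps$.
We give a short proof of this theorem under the same hypotheses, using no results from rough path theory.
An induction over dyadic generations shows that the slow motion is close to a second order Euler scheme whose number of steps does not depend on $n$.
As $n\to\infty$ this scheme becomes a Markov chain, and classical diffusion approximation applies.
\end{abstract}

\section{Introduction}

The subject of this article is the diffusion limit of the discrete-time fast-slow system
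\begin{equation}\label{eq:FS}
X^{(n)}_{k+1}=X^{(n)}_k+n^{-1}a_n(X^{(n)}_k,Y^{(n)}_k)+n^{-1/2}b_n(X^{(n)}_k,Y^{(n)}_k)\;,\quad
Y^{(n)}_{k+1}=T_nY^{(n)}_k\;.
\end{equation}
The slow variable lies in $\R^d$ and the fast variable in a metric space $\Lambda$.
Once $Y^{(n)}_0$ has been chosen according to a probability measure $\lambda_n$, the evolution is deterministic.

We give a new proof of the main theorem of Chevyrev, Friz, Korepanov, Melbourne and Zhang~\cite[Thm.~2.17]{CFKMZ}, restated below as Theorem~\ref{thm:main}.
It says that $x_n(t)=X^{(n)}_{\floor{nt}}$ converges in law, in the uniform topology, to the solution of an explicit stochastic differential equation (SDE).
The fast dynamics is required to satisfy a law of large numbers, an iterated weak invariance principle, and bounds in $L^{2q}$ for sums and in $L^q$ for iterated sums, for some $q>1$.

Results of this type go back to~\cite{MS11}.
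Kelly and Melbourne~\cite{KM16,KM17} treated multiplicative noise by means of rough paths, for $q>3$.
To reach $q>1$, the authors of~\cite{CFKMZ} lift the noise to a c\`adl\`ag $p$-variation rough path with values in a Banach space of vector fields.
They extend the stability theory of~\cite{FZ18} to that setting, prove tightness through a Besov-variation embedding, show that the limiting rough path is unique in law, and identify the solution of the limiting rough differential equation through a martingale problem.

We avoid these steps by making three changes.
First, we work with the maps $\Phi_I\colon\R^d\to\R^d$ which advance the slow variable over a time interval $I$, and compare them with their second order expansions in the $C^1$ norm.
One Taylor estimate then gives both the local error and the Lipschitz bound needed to propagate it.

Second, we use only dyadic intervals, and we add up the errors over a whole generation before estimating them.
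Halving an interval of length $h$ costs the $(2+\eps)$th power of a random variable of size $h^{1/2}$.
The total cost of a generation therefore has expectation $O(h^{\eps/2})$, and this calculation uses only $2+\eps$ moments.
No variation norm or H\"older norm in time is needed.

Third, we let $n\to\infty$ while the step $h$ of the resulting Euler scheme is fixed.
The scheme is a continuous function of finitely many random vector fields, and these become independent in the limit.
What remains is a Markov chain with small steps.

Several of the ideas come from earlier work.
The second order Euler step, the inductive estimate of its remainder and the telescoping argument are those of Davie~\cite{Davie}.
Working with maps in the $C^1$ norm is the viewpoint of Bailleul~\cite{Bailleul}.
Treating the iterated term as a vector field is the idea behind the rough drivers of~\cite{BR19}, which were applied to homogenization in~\cite{BC17}.
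Sums over dyadic generations are a familiar tool for bounding $p$-variation~\cite{HL98,LLQ02}.
Our use of a Sobolev embedding in the slow variable, and the final localization, follow~\cite{KM17}.
Closest in purpose is the work of Kifer~\cite{Kifer}, who gives direct proofs of almost sure diffusion approximation.
He treats products $b(x,y)=\sigma(x)v(y)$ and uses H\"older norms in time with exponent above $1/3$, which the moment bounds assumed here do not provide when $q\le3$.
Our contribution is the summation over generations in Proposition~\ref{prop:euler} and the resulting reduction to Markov chains.

Apart from basic facts about weak convergence and It\^o calculus, we quote three textbook results: the Sobolev embedding theorem, the Lipschitz property of matrix square roots, and the Stroock--Varadhan limit theorem for Markov chains.
Each is stated where it is used.
No result of~\cite{CFKMZ} is assumed.

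\subsection{An example}

Small values of $q$ occur for the intermittent maps of $[0,1]$ given by $Ty=y(1+2^\gamma y^\gamma)$ for $y\le1/2$ and $Ty=2y-1$ for $y>1/2$.
Suppose that $T_n$ has parameter $\gamma_n\to\gamma_\infty\in(0,1/2)$, and that $\lambda_n$ is Lebesgue measure.
The hypotheses on the fast dynamics are verified in~\cite{KKM22} for $1<q<\gamma_\infty^{-1}-1$; see~\cite[Sec.~2.3]{CFKMZ}.
Thus every $q>1$ must be allowed if the whole range of $\gamma_\infty$ is to be covered.

\bigskip
Section~\ref{sec:statement} contains the hypotheses and the theorem.
Section~\ref{sec:euler} is deterministic, and compares the slow motion with the Euler scheme.
The theorem is proved in Section~\ref{sec:proof}.

\section{Setting and statement of the theorem}\label{sec:statement}

\begin{defi}
For $\kappa\in[0,1)$, the space $C^\kappa(\Lambda)$ consists of the continuous functions $v\colon\Lambda\to\R$ with finite norm
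$|v|_{C^\kappa}=\sup_y|v(y)|+\sup_{y\ne y'}|v(y)-v(y')|/\operatorname{dist}(y,y')^\kappa$.
The same norm is used for vector-valued functions.
For $\alpha\ge0$, the space $C^{\alpha,\kappa}$ consists of the functions $b\colon\R^d\times\Lambda\to\R^d$ with finite norm
\[
|b|_{C^{\alpha,\kappa}}=\sum_{|k|\le\floor\alpha}\sup_x|D^kb(x,\cdot)|_{C^\kappa}
+\sum_{|k|=\floor\alpha}\sup_{x\ne x'}\frac{|D^kb(x,\cdot)-D^kb(x',\cdot)|_{C^\kappa}}{|x-x'|^{\alpha-\floor\alpha}}\;,
\]
the derivatives being taken in $x$.
\end{defi}

Fix $q\in(1,\infty]$, $\kappa,\bar\kappa\in(0,1)$ and $\alpha>2+d/q$.
Let $a_n\in C^{1+\bar\kappa,0}$ and $b_n,b_\infty\in C^{\alpha,\kappa}$ satisfy
\[
\sup_{n\ge1}\big(|a_n|_{C^{1+\bar\kappa,0}}+|b_n|_{C^{\alpha,\kappa}}\big)<\infty\;,\qquad
\lim_{n\to\infty}|b_n-b_\infty|_{C^{\alpha,\kappa}}=0\;.
\]
In~\eqref{eq:FS}, the maps $T_n$ are measurable, $X_0^{(n)}=\xi_n$ is deterministic, and $\lambda_n$ is a Borel probability measure on $\Lambda$.
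We abbreviate $Y^{(n)}_k$ to $Y_k$, and write $\to_{\lambda_n}$ for convergence in law.

To an interval $I=[s,t]\subset[0,1]$ we attach the set of indices and the discrete length
\[
\idx I=\{k\in\Z:\floor{ns}\le k<\floor{nt}\}\;,\qquad |I|_n=n^{-1}\#\idx I\;.
\]
For $v,w\colon\Lambda\to\R^\nu$, set
\[
W_{v,n}(I)=n^{-1/2}\sum_{k\in\idx I}v(Y_k)\;,\qquad
\BBW_{v,w,n}(I)=n^{-1}\sum_{k,l\in\idx I,\ k<l}v(Y_k)\otimes w(Y_l)\;.
\]
We write $t$ in place of $I$ when $I=[0,t]$, and $\BBW_{v,n}$ for $\BBW_{v,v,n}$.

\begin{assumption}\label{ass:a}
There is $\bar a\in C^{1+\bar\kappa}(\R^d,\R^d)$ such that
$n^{-1}\sum_{0\le k<\floor{nt}}a_n(x,Y_k)\to_{\lambda_n}t\bar a(x)$ for every $t\in[0,1]$ and $x\in\R^d$.
\end{assumption}

\begin{assumption}\label{ass:b}
There are closed subspaces $C_n^\kappa\subset C^\kappa(\Lambda)$, $n\in\N\cup\{\infty\}$, with $b_n^i(x,\cdot)\in C_n^\kappa$ for all $i$ and $x$, for which the following hold.
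\begin{enumerate}[label=(\roman*)]
\item Whenever $v_n,w_n\in C_n^\kappa$, $n\in\N$, are bounded sequences, there is $K>0$ such that for all $n$ and $I$,
\[
|W_{v_n,n}(I)|_{L^{2q}(\lambda_n)}\le K|I|_n^{1/2}\;,\qquad
|\BBW_{v_n,w_n,n}(I)|_{L^q(\lambda_n)}\le K|I|_n\;.
\]
\item There are bounded bilinear forms $\mfB_1,\mfB_2$ on $C_\infty^\kappa$ with the following property.
If $\nu\ge1$ and $\bv=(v_n)_{n\in\N\cup\{\infty\}}$ satisfies $v_n\in(C_n^\kappa)^\nu$ and $|v_n-v_\infty|_{C^\kappa}\to0$, then
\begin{enumerate}[label=(\alph*)]
\item $n^{-1}\sum_{k=0}^{n-1}\E_{\lambda_n}(v_n^iv_n^j)(Y_k)\to\mfB_1(v_\infty^i,v_\infty^j)$;
\item the finite-dimensional distributions of $(W_{v_n,n},\BBW_{v_n,n})$ converge to those of $(W_\bv,\BBW_\bv)$, where $W_\bv$ is a Brownian motion in $\R^\nu$ and
\[
\BBW_\bv^{ij}(t)=\int_0^tW_\bv^i\mrd W_\bv^j+\mfB_2(v_\infty^i,v_\infty^j)\,t\;.
\]
\end{enumerate}
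\end{enumerate}
\end{assumption}

These are Assumptions~2.11 and~2.12 of~\cite{CFKMZ}.
They remain valid if $\alpha$ is lowered slightly, or if $q=\infty$ is replaced by a large finite value.
We therefore suppose that $q<\infty$ and $\alpha\notin\Z$.
By Taylor's formula, the difference quotients of $x\mapsto D^kb_n^i(x,\cdot)$ converge in $C^\kappa(\Lambda)$ for $|k|<\floor\alpha$.
Since $C_n^\kappa$ is closed, it follows that
\begin{equation}\label{eq:smooth}
x\mapsto b_n^i(x,\cdot)\ \text{ belongs to } C^\alpha(\R^d,C_n^\kappa)\text{, with norm bounded uniformly in } n\in\N\cup\{\infty\}\;.
\end{equation}

The next three facts also appear in~\cite[Sec.~2]{CFKMZ}, and we include their short proofs.

\begin{prop}\label{prop:linear}
There is $K>0$ such that for all $n$, all $I$ and all $v,w\in C_n^\kappa$,
\[
|W_{v,n}(I)|_{L^{2q}(\lambda_n)}\le K|v|_{C^\kappa}|I|_n^{1/2}\;,\qquad
|\BBW_{v,w,n}(I)|_{L^q(\lambda_n)}\le K|v|_{C^\kappa}|w|_{C^\kappa}|I|_n\;.
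\]
\end{prop}

\begin{proof}
For fixed $n$ the best constant $K_n$ is finite, since the sums are finite.
If $K_n>0$, choose unit vectors $v_n,w_n\in C_n^\kappa$ for which the constant $K_n/2$ fails; otherwise put $v_n=w_n=0$.
Assumption~\ref{ass:b}(i), applied to these sequences, shows that $K_n$ is bounded.
\end{proof}

\begin{prop}\label{prop:cov}
Put $\mfB=\frac12\mfB_1+\mfB_2$.
For $\bv$ as in Assumption~\ref{ass:b}(ii),
\[
\E\, W_\bv^i(1)W_\bv^j(1)=\mfB(v_\infty^i,v_\infty^j)+\mfB(v_\infty^j,v_\infty^i)\;.
\]
\end{prop}

\begin{proof}
In the identity
\begin{equation}\label{eq:product}
W^i_{v_n,n}(1)W^j_{v_n,n}(1)=\BBW^{ij}_{v_n,n}(1)+\BBW^{ji}_{v_n,n}(1)+n^{-1}\sum_{k=0}^{n-1}(v_n^iv_n^j)(Y_k)\;,
\end{equation}
each term is bounded in $L^q$, hence uniformly integrable.
Take expectations and let $n\to\infty$.
The It\^o integrals have mean zero, and $\mfB_1(v_\infty^i,v_\infty^j)$ is symmetric in $i,j$ by Assumption~\ref{ass:b}(ii)(a).
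\end{proof}

Define
\begin{align*}
\tilde a^i(x)&=\bar a^i(x)+\sum_{k=1}^d\mfB_2\big(b_\infty^k(x,\cdot),\partial_kb_\infty^i(x,\cdot)\big)\;,\\
\Sigma^{ij}(x)&=\mfB\big(b_\infty^i(x,\cdot),b_\infty^j(x,\cdot)\big)+\mfB\big(b_\infty^j(x,\cdot),b_\infty^i(x,\cdot)\big)\;.
\end{align*}

\begin{lem}\label{lem:coeff}
The matrix $\Sigma(x)$ is positive semi-definite.
Its positive semi-definite square root $\sigma$ and the drift $\tilde a$ are bounded and Lipschitz.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cov}, $\Sigma(x)$ is a covariance matrix.
By~\eqref{eq:smooth}, $\tilde a$ is bounded in $C^1$ and $\Sigma$ is bounded in $C^2$.
A positive semi-definite matrix function which is bounded in $C^2$ has a Lipschitz square root~\cite[Thm.~5.2.3]{SV}.
\end{proof}

Hence, for each $\xi\in\R^d$ and a standard Brownian motion $B$ in $\R^d$, existence and uniqueness hold, both pathwise and in law, for the SDE
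\begin{equation}\label{eq:SDE}
\mrd X=\tilde a(X)\mrd t+\sigma(X)\mrd B\;,\quad X(0)=\xi\;.
\end{equation}

\begin{thm}[{\cite[Thm.~2.17]{CFKMZ}}]\label{thm:main}
Let Assumptions~\ref{ass:a} and~\ref{ass:b} hold, and let $\xi_n\to\xi$.
Then the paths $x_n(t)=X^{(n)}_{\floor{nt}}$, $t\in[0,1]$, satisfy $x_n\to_{\lambda_n}X$ in the uniform topology, where $X$ solves~\eqref{eq:SDE}.
\end{thm}

\begin{rem}
The variant~\cite[Thm.~2.10]{CFKMZ}, in which $a_n,b_n,T_n,\lambda_n,C_n^\kappa$ do not depend on $n$, is a consequence.
There, Assumption~\ref{ass:a} is imposed only for $t=1$, which implies the other cases by rescaling.
Parts (i) and (ii)(b) of Assumption~\ref{ass:b} are imposed only for constant sequences, (ii)(a) is omitted, and $\mfB_2$ is not assumed bounded.
The Banach--Steinhaus theorem then gives the bounds of Proposition~\ref{prop:linear}.
These imply (i), extend (ii)(b) to convergent sequences, and show that $\mfB_2(v,w)=\lim_n\E\,\BBW_{v,w,n}(1)$ is bounded.
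By~\eqref{eq:product}, the limit in (ii)(a) exists for constant sequences.
The averages in (ii)(a) are bounded by $\sup|v_n^i|\sup|v_n^j|$, so $\mfB_1$ is bounded and (ii)(a) also extends to convergent sequences.
\end{rem}

\section{A second order Euler scheme on dyadic intervals}\label{sec:euler}

There is no probability in this section: both $n$ and the orbit $(Y_k)$ are fixed.
Choose $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
\eps\le\bar\kappa\;,\qquad 2+\eps\le2q\;,\qquad 2+\eps<\alpha-d/q\;,
\end{equation}
and set $p=2+\eps$ and $\theta=2^{-\eps/12}$.
For a function $f$ on $\R^d$ and an integer $k\ge0$, put $\|f\|_k=\sum_{j\le k}\sup|D^jf|$, using operator norms.
Put $\|f\|_{k+\eps}=\|f\|_k+[D^kf]_\eps$, where $[\,\cdot\,]_\eps$ is the H\"older seminorm.

Let $\Phi_I$ be the composition, in order of increasing $k\in\idx I$, of the maps
\[
x\mapsto x+n^{-1}a_n(x,Y_k)+n^{-1/2}b_n(x,Y_k)\;.
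\]
Thus $x_n(t)=\Phi_{[0,t]}(\xi_n)$.
Define vector fields on $\R^d$ by
\begin{gather*}
V_I(x)=n^{-1}\sum_{k\in\idx I}a_n(x,Y_k)\;,\qquad
W_I(x)=n^{-1/2}\sum_{k\in\idx I}b_n(x,Y_k)\;,\\
\BBW_I(x)=n^{-1}\sum_{k,l\in\idx I,\ k<l}Db_n(x,Y_l)\,b_n(x,Y_k)\;,\qquad U_I=V_I+\BBW_I\;.
\end{gather*}
The remainder $R_I$ and the size $N_I$ of the noise are defined by
\[
\Phi_I=\id+W_I+U_I+R_I\;,\qquad
N_I=\max\big\{\|W_I\|_{2+\eps},\,\|U_I\|_{1+\eps}^{1/2}\big\}\;.
\]
Note that $R_I=0$ if $\#\idx I\le1$.
If $I=[s,t]$ is cut into $J=[s,u]$ and $J'=[u,t]$, then
\begin{equation}\label{eq:chen}
\Phi_I=\Phi_{J'}\circ\Phi_J\;,\qquad W_I=W_J+W_{J'}\;,\qquad U_I=U_J+U_{J'}+DW_{J'}\,W_J\;.
\end{equation}

Let $\MD_m$ be the set of the $2^m$ intervals $[i2^{-m},(i+1)2^{-m}]$ in $[0,1]$.
The \emph{Euler scheme} $z_{n,m}\colon[0,1]\to\R^d$ is the path which is affine on each $I=[s,t]\in\MD_m$ and satisfies
\[
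z_{n,m}(0)=\xi_n\;,\qquad z_{n,m}(t)=(\id+W_I+U_I)\big(z_{n,m}(s)\big)\;.
\]
Let $M=M(n)$ be the least integer with $2^M\ge n$.
Then $\#\idx I\le1$ for every $I\in\MD_M$.

\begin{prop}\label{prop:euler}
There are constants $\ell_0=\ell_0(\eps)$ and $C_\ell=C_\ell(\eps)$ with the following property.
If $\ell_0\le\ell\le m\le M$ and
\begin{equation}\label{eq:good}
\sum_{I\in\MD_j}N_I^p\le\theta^{3j}\quad\text{for all }\ \ell\le j\le M\;,
\end{equation}
then $\sup_{t\in[0,1]}|x_n(t)-z_{n,m}(t)|\le C_\ell\,\theta^m$.
\end{prop}

The proof rests on an estimate for a single cut.

\begin{lem}\label{lem:cut}
Let $I,J,J'$ be as in~\eqref{eq:chen}, and suppose that $N_J,\,N_{J'},\,\|R_J\|_1\le\delta\le1$.
Then, with an absolute constant $C_0$,
\[
\|R_I\|_1\le(1+C_0\delta)\big(\|R_J\|_1+\|R_{J'}\|_1\big)+C_0\big(N_J^p+N_{J'}^p\big)\;.
\]
\end{lem}

\begin{proof}
For $\phi=\id+g$ with $\|g\|_1\le3$, we have
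\begin{align}
\|f\circ\phi\|_1&\le(1+\|g\|_1)\|f\|_1\;,\label{eq:T0}\\
\|f\circ\phi-f\|_1&\le3\|f\|_{1+\eps}\|g\|_1^\eps\;,\label{eq:T1}\\
\|f\circ\phi-f-Df\,g\|_1&\le3\|f\|_{2+\eps}\|g\|_1^{1+\eps}\;.\label{eq:T2}
\end{align}
Indeed, \eqref{eq:T0} is the chain rule.
Since $D(f\circ\phi-f)=(Df\circ\phi-Df)+(Df\circ\phi)Dg$, the left side of~\eqref{eq:T1} is at most $\|Df\|_0\|g\|_1+[Df]_\eps\|g\|_0^\eps$, which gives~\eqref{eq:T1}.
For~\eqref{eq:T2}, write the function in question as $\int_0^1\{Df\circ(\id+tg)-Df\}\,g\mrd t$ and apply~\eqref{eq:T1} to $Df$.

Now take $\phi=\Phi_J$, so that $g=W_J+U_J+R_J$.
With $N=\max\{N_J,N_{J'}\}$ and $r=\|R_J\|_1$, we have $\|g\|_1\le2N+r\le3\delta$.
By~\eqref{eq:chen},
\[
R_I=R_J+R_{J'}\circ\phi+(U_{J'}\circ\phi-U_{J'})+(W_{J'}\circ\phi-W_{J'}-DW_{J'}\,g)+DW_{J'}(U_J+R_J)\;.
\]
Applying \eqref{eq:T0}--\eqref{eq:T2} to the three middle terms, we obtain
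\[
\|R_I\|_1\le r+(1+3\delta)\|R_{J'}\|_1+3N^2(2N+r)^\eps+3N(2N+r)^{1+\eps}+N(N^2+r)\;.
\]
As $N,r\le1$, each of the last three terms is at most an absolute constant times $N^{2+\eps}+Nr$, and $Nr\le\delta r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Choose $\ell_0$ so that $1+2C_0\theta^{\ell_0}\le\theta^{-1}$.
Since $p\le3$, condition~\eqref{eq:good} gives $N_I\le\theta^j$ for $I\in\MD_j$, $\ell\le j\le M$.

\emph{Step 1: the remainders.}
Put $e_j=\sum_{I\in\MD_j}\|R_I\|_1$.
We claim that $e_j\le\theta^j$ for $\ell\le j\le M$.
This holds for $j=M$ because $e_M=0$.
Suppose that it holds for some $j>\ell$.
Apply Lemma~\ref{lem:cut}, with $\delta=\theta^j$, to the two halves of each $I\in\MD_{j-1}$, and sum over $I$.
This gives
\[
e_{j-1}\le(1+C_0\theta^j)\theta^j+C_0\theta^{3j}\le(1+2C_0\theta^j)\theta^j\le\theta^{j-1}\;,
\]
and the claim follows by downward induction.
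In particular,
\begin{equation}\label{eq:near}
\|\Phi_I-\id\|_1\le3\theta^j\quad\text{for } I\in\MD_j\;,\ \ \ell\le j\le M\;.
\end{equation}

\emph{Step 2: other intervals.}
Let $I$ have endpoints in $2^{-M}\Z$.
It is tiled by the maximal members of $\MD_\ell\cup\dots\cup\MD_M$ that it contains.
At most $2^\ell$ tiles lie in $\MD_\ell$.
At most two lie in $\MD_j$ for each $j>\ell$, since the parent of such a tile has an endpoint of $I$ in its interior.
By~\eqref{eq:near}, $\Phi_I$ has Lipschitz constant at most
\[
L_\ell=4^{2^\ell}\prod_{j\ge1}(1+3\theta^j)^2<\infty\;.
\]
If $I$ is contained in a member of $\MD_m$, then only generations $j\ge m$ occur, each at most twice, and so
\begin{equation}\label{eq:osc}
\|\Phi_I-\id\|_0\le6\sum_{j\ge m}\theta^j\;.
\end{equation}

\emph{Step 3: the global error.}
Write $t_i=i2^{-m}$, $I_i=[t_i,t_{i+1}]$ and $z_i=z_{n,m}(t_i)$.
Since $\Phi_{I_i}(z_i)=z_{i+1}+R_{I_i}(z_i)$, we have the telescoping sum
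\[
x_n(t_k)-z_k=\sum_{i<k}\Big\{\Phi_{[t_{i+1},t_k]}\big(z_{i+1}+R_{I_i}(z_i)\big)-\Phi_{[t_{i+1},t_k]}(z_{i+1})\Big\}\;.
\]
Hence $|x_n(t_k)-z_k|\le L_\ell e_m\le L_\ell\theta^m$.

Finally, let $t\in I_k$.
The function $t\mapsto\floor{nt}$ increases by at most one between consecutive points of $2^{-M}\Z$, so $x_n(t)=x_n(t')$ for some $t'\in I_k\cap2^{-M}\Z$.
By~\eqref{eq:osc} for $[t_k,t']$, we get $|x_n(t)-x_n(t_k)|\le6\theta^m/(1-\theta)$.
Also $|z_{n,m}(t)-z_k|\le\|W_{I_k}+U_{I_k}\|_0\le2\theta^m$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We begin with compactly supported coefficients, and remove this restriction at the end.

\begin{prop}\label{prop:compact}
Theorem~\ref{thm:main} holds if there is a closed ball $\mfK\subset\R^d$ such that all the $a_n$ and $b_n$ vanish outside $\mfK\times\Lambda$.
\end{prop}

This follows from three lemmas, in which we assume that such a ball is given.
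Constants $C$ do not depend on $n$, $I$, $m$ or $\ell$.

\begin{lem}\label{lem:moment}
We have $\E_{\lambda_n}N_I^p\le C|I|_n^{p/2}$.
Consequently, condition~\eqref{eq:good} fails with probability at most $C\theta^{3\ell}$.
\end{lem}

\begin{proof}
Let $O$ be an open ball containing $\mfK$.
We use the Sobolev embedding theorem in the following form~\cite[Sec.~1.4.4]{Grisvard}.
Let $1<r<\infty$, let $k\ge0$ be an integer, let $\tau\in(0,1)$, and let $0<\gamma<k+\tau-d/r$.
Then the $C^\gamma$ norm of any $f\in C^k$ supported in $\mfK$ satisfies
\[
\|f\|_\gamma^r\le C\sum_{j\le k}\int_O|D^jf|^r\mrd x
+C\int_O\int_O\frac{|D^kf(x)-D^kf(x')|^r}{|x-x'|^{d+\tau r}}\mrd x\mrd x'\;.
\]
Suppose that $\beta\notin\Z$ and $0<\gamma<\beta-d/r$.
Let $F$ be a random $C^\beta$ function supported in $\mfK$, and suppose that the map $x\mapsto F(x)$ has norm at most $A$ in $C^\beta(\R^d,L^r(\lambda_n))$.
Take $k=\floor\beta$ and $\tau<\beta-k$ with $\gamma<k+\tau-d/r$.
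Since $|x-x'|^{(\beta-k-\tau)r-d}$ is integrable over $O\times O$, taking expectations gives
\begin{equation}\label{eq:sobolev}
\E_{\lambda_n}\|F\|_\gamma^r\le CA^r\;.
\end{equation}

Now observe that
\begin{equation}\label{eq:fields}
W_I^i(x)=W_{b_n^i(x,\cdot),n}(I)\;,\qquad
\BBW_I^i(x)=\sum_{k=1}^d\BBW_{b_n^k(x,\cdot),\,\partial_kb_n^i(x,\cdot),\,n}(I)\;.
\end{equation}
These are obtained by composing the maps in~\eqref{eq:smooth}, and their first derivatives, with the bounded linear and bilinear maps of Proposition~\ref{prop:linear}.
So $W_I$ has norm at most $C|I|_n^{1/2}$ in $C^\alpha(\R^d,L^{2q})$.
By the Leibniz rule, $\BBW_I$ has norm at most $C|I|_n$ in $C^{\alpha-1}(\R^d,L^q)$.
In view of~\eqref{eq:eps}, estimate~\eqref{eq:sobolev} gives
\[
\E_{\lambda_n}\|W_I\|_{2+\eps}^{2q}\le C|I|_n^q\;,\qquad
\E_{\lambda_n}\|\BBW_I\|_{1+\eps}^q\le C|I|_n^q\;.
\]
Moreover $\|V_I\|_{1+\eps}\le C|I|_n$, because $\eps\le\bar\kappa$.
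Hence $\E_{\lambda_n}N_I^{2q}\le C|I|_n^q$, and the first claim follows since $p\le2q$.

If $I\in\MD_j$ with $j\le M$, then $n2^{-j}>1/2$, so $|I|_n\le n^{-1}\lceil n2^{-j}\rceil\le2^{1-j}$.
Therefore
\[
\E_{\lambda_n}\sum_{I\in\MD_j}N_I^p\le C2^j2^{-jp/2}=C\theta^{6j}\;.
\]
By Markov's inequality, \eqref{eq:good} fails with probability at most $\sum_{j\ge\ell}C\theta^{3j}$.
\end{proof}

\begin{lem}\label{lem:chain}
Fix $m$ and put $h=2^{-m}$.
As $n\to\infty$, we have $z_{n,m}\to_{\lambda_n}z_m$ in $C([0,1],\R^d)$, where $z_m$ is the linear interpolation, with time step $h$, of a Markov chain started at $\xi$.
The increment of this chain from the state $x$ has the law of
\begin{equation}\label{eq:step}
\Delta_h(x)=h\tilde a(x)+h^{1/2}G_x+hH_x\;.
\end{equation}
Here $(G_x,H_x)$ does not depend on $h$, the vector $G_x$ is centred Gaussian with covariance $\Sigma(x)$, $\E H_x=0$, and $\sup_x\E|H_x|^4<\infty$.
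\end{lem}

\begin{proof}
Let $\ME$ be the separable Banach space of continuous vector fields vanishing outside $\mfK$, with the supremum norm.
Set $\zeta_{n,I}=W_I+U_I$.
By Lemma~\ref{lem:moment}, $\|\zeta_{n,I}\|_1$ is bounded in probability.
So the random elements $(\zeta_{n,I})_{I\in\MD_m}$ of $\ME^{2^m}$ form a tight sequence, by the Arzel\`a--Ascoli theorem.

To identify the limit, fix finitely many points $x\in\R^d$.
Let $v_n$ list the functions $b_n^i(x,\cdot)$ and $\partial_kb_n^i(x,\cdot)$ at these points.
By~\eqref{eq:smooth} and the convergence of $b_n$, Assumption~\ref{ass:b}(ii) applies to $\bv=(v_n)$.
For $I=[s,t]$ we have
\[
\BBW_{v_n,n}(I)=\BBW_{v_n,n}(t)-\BBW_{v_n,n}(s)-W_{v_n,n}(s)\otimes W_{v_n,n}(I)\;.
\]
Hence the pairs $(W_{v_n,n}(I),\BBW_{v_n,n}(I))$, $I\in\MD_m$, converge jointly in law to
\[
\Big(W_\bv(t)-W_\bv(s)\;,\ \ \int_s^t\big(W_\bv(u)-W_\bv(s)\big)\otimes\mrd W_\bv(u)+h\big(\mfB_2(v_\infty^i,v_\infty^j)\big)_{ij}\Big)\;.
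\]
These limits are independent and identically distributed (i.i.d.) as $I$ ranges over $\MD_m$.
Also $V_I(x)\to h\bar a(x)$ in probability, by Assumption~\ref{ass:a}.
By~\eqref{eq:fields}, the values of the fields $\zeta_{n,I}$ at the chosen points converge in law, and the limits are i.i.d.\ in $I$.
Evaluations at finitely many points determine laws on $\ME^{2^m}$.
Together with tightness, this shows that $(\zeta_{n,I})_{I\in\MD_m}$ converges in law to an i.i.d.\ family $(\zeta_0,\dots,\zeta_{2^m-1})$.

Evaluation $\ME\times\R^d\to\R^d$ is continuous, so $z_{n,m}$ is a fixed continuous function of $\xi_n$ and $(\zeta_{n,I})_{I\in\MD_m}$.
It therefore converges in law to the interpolation of the Markov chain $Z_0=\xi$, $Z_{i+1}=Z_i+\zeta_i(Z_i)$.

It remains to find the law of $\zeta_0(x)$.
Use the single point $x$ above, and let $B^i$ and $B^{ik}$ be the components of $W_\bv$ corresponding to $b_n^i(x,\cdot)$ and $\partial_kb_n^i(x,\cdot)$.
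By~\eqref{eq:fields} and the definition of $\tilde a$, the vector $\zeta_0(x)$ has the law of
\[
\Big(h\tilde a^i(x)+B^i(h)+\sum_{k=1}^d\int_0^hB^k\mrd B^{ik}\Big)_{1\le i\le d}\;.
\]
Brownian scaling gives~\eqref{eq:step}, with $G_x^i=B^i(1)$ and $H_x^i=\sum_k\int_0^1B^k\mrd B^{ik}$.
By Proposition~\ref{prop:cov}, $G_x$ has covariance $\Sigma(x)$, and the covariance of $W_\bv$ is bounded uniformly in $x$.
The bound on $\E|H_x|^4$ then follows from the Burkholder--Davis--Gundy inequality.
\end{proof}

\begin{lem}\label{lem:SV}
As $m\to\infty$, the paths $z_m$ converge in law to $X$ in $C([0,1],\R^d)$.
\end{lem}

\begin{proof}
We use~\cite[Thm.~11.2.3]{SV}.
Suppose that $\tilde a$ and $\sigma$ are bounded and continuous, and that~\eqref{eq:SDE} has a weak solution, unique in law, for each starting point.
Consider Markov chains started at $\xi$, with increments $\Delta_h=\Delta_h(x)$.
The theorem says that their linear interpolations with time step $h$ converge in law to $X$, provided that, uniformly in $x$ and for each $\eta>0$,
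\[
h^{-1}\E\big[\Delta_h1_{|\Delta_h|\le1}\big]\to\tilde a(x)\;,\quad
h^{-1}\E\big[\Delta_h\otimes\Delta_h1_{|\Delta_h|\le1}\big]\to\Sigma(x)\;,\quad
h^{-1}\PP(|\Delta_h|>\eta)\to0\;.
\]
The conditions on the coefficients hold by Lemma~\ref{lem:coeff}.
By~\eqref{eq:step}, uniformly in $x$,
\[
\E\Delta_h=h\tilde a(x)\;,\qquad
\E\,\Delta_h\otimes\Delta_h=h\Sigma(x)+O(h^{3/2})\;,\qquad
\E|\Delta_h|^4=O(h^2)\;.
\]
The last estimate shows that the truncations change the first two moments by $O(h^2)$, and that $\PP(|\Delta_h|>\eta)=O(h^2)$.
\end{proof}

From now on, $F$ denotes a $1$-Lipschitz function with $|F|\le1$ on the space of c\`adl\`ag paths with the supremum norm $\|\cdot\|_\infty$.
Such functions determine convergence in law.
(The path $x_n$ is Borel measurable for this norm, since it takes values in a finite-dimensional space of step functions.)

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
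Let $\ell_0\le\ell\le m$ and $n\ge2^m$.
By Proposition~\ref{prop:euler} and Lemma~\ref{lem:moment},
\[
|\E_{\lambda_n}F(x_n)-\E_{\lambda_n}F(z_{n,m})|\le C_\ell\theta^m+C\theta^{3\ell}\;.
\]
Lemma~\ref{lem:chain} now gives
\[
\limsup_{n\to\infty}|\E_{\lambda_n}F(x_n)-\E F(X)|\le|\E F(z_m)-\E F(X)|+C_\ell\theta^m+C\theta^{3\ell}\;.
\]
Let $m\to\infty$, using Lemma~\ref{lem:SV}, and then let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho>0$, and let $\chi\colon\R^d\to\R$ be smooth and compactly supported, with $\chi(x)=1$ for $|x|\le\rho$.
Multiplying $a_n$, $b_n$, $b_\infty$ and $\bar a$ by $\chi(x)$ preserves all the hypotheses.
Let $x_n^\rho$ be the resulting slow motion, and let $X^\rho$ solve the resulting SDE, driven by the same Brownian motion as $X$.
By Proposition~\ref{prop:compact}, $x_n^\rho\to_{\lambda_n}X^\rho$.

The coefficients of the recursion and of the SDE are unchanged on $\{|x|<\rho\}$.
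Hence $x_n=x_n^\rho$ on the event $\{\|x_n^\rho\|_\infty<\rho\}$.
By pathwise uniqueness, $X$ and $X^\rho$ agree until they leave this ball, which they do at the same time.
The portmanteau theorem gives
\[
\limsup_{n\to\infty}\lambda_n(\|x_n^\rho\|_\infty\ge\rho)\le\PP(\|X^\rho\|_\infty\ge\rho)=\PP(\|X\|_\infty\ge\rho)\;.
\]
Therefore $\limsup_n|\E_{\lambda_n}F(x_n)-\E F(X)|\le4\,\PP(\|X\|_\infty\ge\rho)$, and the right side tends to zero as $\rho\to\infty$.
\end{proof}

\end{document}
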